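\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\db}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ini}{in}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}

\begin{document}
\title{Singularities of Isotonian Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isotonian algebra $K[P,Q]$ of two finite posets is known to be normal and Cohen--Macaulay when the Hasse diagram of $P$ is a forest. We show that for almost all posets $Q$ this condition on $P$ is also necessary, for each of the two properties. In fact, given any affine semigroup $H$, almost all $Q$ have the property that a Laurent polynomial ring over $K[H]$ is a localization of $K[P,Q]$ for every $P$ whose Hasse diagram has a cycle. We also prove that the conjecture of Bigdeli, Herzog, Hibi, Qureshi and Shikama on quadratic relations holds for a poset $P$ if and only if its Hasse diagram is a forest.
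\end{abstract}

\maketitle

\section*{Introduction}

The toric ring which Hibi \cite{Hi} attached to a finite poset $P$ and a field $K$ has one generator for each isotone map from $P$ to the two-element chain $[2]$. It is normal and Cohen--Macaulay, and its relations are quadratic. Bigdeli, Herzog, Hibi, Qureshi and Shikama \cite{BHHQS} replaced $[2]$ by an arbitrary finite poset $Q$. Their \emph{isotonian algebra} $K[P,Q]$ is generated by the monomials
\[
u_\varphi=\prod_{p\in P}x_{p,\varphi(p)},
\]
where $\varphi$ runs through the set $\Hom(P,Q)$ of isotone maps $P\to Q$. We write $J_{P,Q}$ for its toric ideal, and $G(P)$ for the graph underlying the Hasse diagram of $P$.

By \cite[Corollaries 1.4 and 3.3]{BHHQS}, if $G(P)$ is a forest, then $K[P,Q]$ is normal and Cohen--Macaulay for every $Q$. By earlier work of Ene, Herzog and Mohammadi \cite{EHM}, the same holds for every $P$ if $Q$ is a chain. It was conjectured in \cite[Conjecture 3.5]{BHHQS} that no hypothesis is needed. A second conjecture \cite[Conjecture 4.7]{BHHQS} says that $J_{P,Q}$ is generated by quadrics if $Q$ has no induced poset cycle of length greater than $4$. A quadratic Gr\"obner basis was found in \cite[Corollary 4.6]{BHHQS} for $P$ a chain and $Q$ a rooted or co-rooted tree. Later Herzog, Qureshi and Shikama \cite{HQS} proved the second conjecture when the components of $P$ are rooted or co-rooted trees.

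In this paper we determine, for each of the two conjectures, all posets $P$ for which it holds. In both cases they are the posets for which $G(P)$ is a forest. Moreover, a single cycle in $G(P)$ is enough to produce every toric singularity, normal or not. To any affine semigroup $H$ we attach an explicit poset $B_H$ of rank one. Theorem~\ref{universal} says that for $Q=B_H$, and for \emph{every} $P$ such that $G(P)$ is not a forest, there is a monomial $u$ with
\[
K[P,Q]_u\cong K[H][z_1^{\pm1},\ldots,z_\ell^{\pm1}].
\]
The theorem applies to many other $Q$ as well. By Lemmas~\ref{bounded} and~\ref{random} it covers all bounded posets containing $B_H$, for instance all large Boolean lattices, and it covers almost all finite posets.

This turns the normality theorem of \cite{BHHQS} into a classification. In Theorem~\ref{classification} it is shown that for almost all $Q$, simultaneously for all $P$ and $K$, each of the properties normal, seminormal, Cohen--Macaulay, $(R_1)$ and $(S_2)$ holds for $K[P,Q]$ exactly when $G(P)$ is a forest. For all other $P$ the difference between dimension and depth is at least any number prescribed in advance. For normality and seminormality it suffices that $Q$ contains one fixed poset, see Corollary~\ref{hereditary}.

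The last section deals with the relations. If $G(P)$ is a forest, then $J_{P,Q}$ always has a squarefree initial ideal, and under the hypothesis of the second conjecture it has a quadratic Gr\"obner basis (Theorem~\ref{forest}). On the other hand, for each $d\geq 3$ there is a poset $Q_d$ with $2d+1$ elements which satisfies that hypothesis, and for which $J_{P,Q_d}$ has a minimal generator of degree $d$ whenever $G(P)$ has a cycle (Theorem~\ref{highdegree}).

Theorem~\ref{universal} is a statement of the kind called Murphy's law by Vakil \cite{Va}. A universality theorem for another family of toric ideals is due to De Loera and Onn \cite{DO}. Our proof does not use these results. The proof of Theorem~\ref{forest} adapts Sullivant's method of toric fiber products \cite{Su}, which Engstr\"om and Nor\'en \cite{EN} applied in a similar way to graph homomorphisms.

\section{Cycles in the Hasse diagram of $P$}

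All posets are finite and nonempty. We write an edge of $G(P)$ as $c=(p,p')$, where $p'$ covers $p$, and regard it as pointing from $p$ to $p'$. For a function $f$ from $P$ to an abelian group we set $\partial f(c)=f(p')-f(p)$. A \emph{filter} is the complement of a poset ideal. A subset $W\subset P$ is \emph{convex} if every element lying between two elements of $W$ belongs to $W$. In this case $G(W)$ is the subgraph of $G(P)$ induced on $W$.

For a set $E$ of edges let
\[
L(E)=\{f\in\ZZ^P\colon \partial f(c)=0 \text{ for all } c\in E\}.
\]
We call $E$ \emph{contractible} if the group $L(E)$ is generated by characteristic functions of filters. The following criterion is a special case of the description of the faces of an order polytope, see \cite{Sta}. We include the short proof.

\begin{Lemma}\label{contract}
Let $W\subset P$ be convex, and let $E$ be a set of edges of $G(W)$. Then $E$ is contractible in each of the following cases:
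\begin{itemize}
\item[{\em (a)}] $W$ is a chain and $E$ consists of all edges of $G(W)$;
\item[{\em (b)}] $G(W)$ is a cycle, and both directions around this cycle occur among its edges outside $E$.
\end{itemize}
In particular, $\ZZ^P=L(\emptyset)$ is generated by characteristic functions of filters.
\end{Lemma}

\begin{proof}
Call the connected components of the graph $(P,E)$ blocks. Each block is contained in $W$ or is a single element outside $W$. The edges of $G(P)$ which join different blocks define a directed graph on the set of blocks. A directed cycle of this graph must pass through a block inside $W$, and by convexity it then passes only through such blocks. In case (a) there is just one such block. In case (b) these blocks form a single cycle, whose edges do not all point in the same direction. So there is no directed cycle.

We may therefore number the blocks $W_1,\ldots,W_m$ such that each set $W_j\cup\cdots\cup W_m$ is a filter. The characteristic functions of these filters generate $L(E)$.
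\end{proof}

The next lemma is all that we need to know about $P$ in Sections~\ref{seclocal} and~\ref{secnormal}.

\begin{Lemma}\label{cycle}
Suppose that $G(P)$ is not a forest. Then $G(P)$ has a cycle $C$ whose edge set is the disjoint union of nonempty contractible sets $E_1,E_2,E_3,E_4$ such that
\begin{itemize}
\item[{\em (a)}] $E_1=\{c_1\}$ and $E_2=\{c_2\}$, where $c_1=(a,a')$ and $c_2=(a,a'')$ start at the same element $a$;
\item[{\em (b)}] the edges in $E_1\cup E_4$ point in one direction around $C$, and those in $E_2\cup E_3$ point in the other.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $W$ be minimal among the convex subsets of $P$ for which $G(W)$ contains a cycle. Call the minimal and the maximal elements of $W$ extremal. Removing an extremal element preserves convexity, so every cycle of $G(W)$ contains all extremal elements. In particular, $G(W)$ has no isolated vertex.

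Suppose first that there are only two extremal elements, so that $W$ is an interval $[a,b]$. Since $a$ lies on a cycle, it is covered by two different elements $a',a''\in W$. The intervals $[a',b]$ and $[a'',b]$ are proper convex subsets of $W$. Hence their graphs have no cycles, and so they are chains. They meet only in $b$, since otherwise we would obtain a cycle which avoids $b$. Let $E_4$ and $E_3$ be the edge sets of $[a',b]$ and $[a'',b]$, respectively. Together with $c_1=(a,a')$ and $c_2=(a,a'')$ they form a cycle, and all four sets are contractible by Lemma~\ref{contract}(a).

Now suppose that there are at least three extremal elements, and let $C$ be a cycle of $G(W)$. We claim that $G(W)=C$. Otherwise some edge $c$ of $G(W)$ does not belong to $C$. A maximal chain of $W$ through $c$ has both ends on $C$. Hence it contains a path through $c$ whose ends $p<p'$ lie on $C$ and whose inner vertices do not. This path forms a cycle with each of the two parts of $C$ between $p$ and $p'$. Only $p$ and $p'$ lie on both of these cycles and on $C$, a contradiction.

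Each of the two directions around $C$ is taken by at least two edges. Indeed, both directions occur, and if $(p,p')$ were the only edge in its direction, then the other edges would form a chain from $p$ to $p'$, although $p'$ covers $p$. Let $c_1,c_2$ be the edges at a minimal element $a$ of $W$, and define $E_3$ and $E_4$ by (b). The four sets are nonempty, and they are contractible by Lemma~\ref{contract}(b).
\end{proof}

In the situation of Lemma~\ref{cycle} we set $L_i=L(E_i)$ and $\alpha_i(f)=\sum_{c\in E_i}\partial f(c)$. Going once around $C$ gives
\begin{equation}\label{relation}
\alpha_1(f)+\alpha_4(f)=\alpha_2(f)+\alpha_3(f)
\end{equation}
for every function $f$ from $P$ to an abelian group.

Fix an edge $c_4\in E_4$. Removing it from $C$ leaves a path. Hence for each $c\in E_1\cup E_2\cup E_3$ we can choose $f_c\in\ZZ^P$ such that $\partial f_c(c)=1$, and $\partial f_c$ vanishes on all edges of $C$ other than $c$ and $c_4$. These functions have the following properties:
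\begin{enumerate}
\item[(F1)] if $c\in E_i$, then $f_c\in L_j$ for $j\in\{1,2,3\}\setminus\{i\}$;
\item[(F2)] $\ZZ^P$ is generated by the $f_c$ and $L_1\cap L_2\cap L_3$;
\item[(F3)] $f_{c_1}+f_c\in L_4$ for $c\in E_2\cup E_3$.
\end{enumerate}
Here (F1) is clear, and (F2) holds because $f-\sum_c\partial f(c)f_c\in L_1\cap L_2\cap L_3$ for all $f$. For (F3) only the edge $c_4$ needs to be checked, and there the assertion follows from \eqref{relation}.

\section{The localizations of $K[P,Q]$}\label{seclocal}

In this section we show that every affine semigroup ring occurs in a localization of $K[P,Q]$.

Let $H\neq 0$ be an affine semigroup, that is, a finitely generated submonoid of a free abelian group, and let $\ZZ H$ be the group it generates. Choose nonzero generators $h_1,\ldots,h_s$ of $H$ with $h_i\neq\pm h_j$ for $i\neq j$. (If $h_i=-h_j$, one may replace $h_i$ by a large multiple.) Choose $N\geq 1$ such that the group of relations $\{(n_j)\in\ZZ^s\colon \sum n_jh_j=0\}$ is generated by vectors with $|n_j|\leq N$ for all $j$. We set
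\[
X=\Bigl\{\sum_{j=1}^s n_jh_j\colon n_j\in\{0,1,\ldots,N\}\Bigr\}\quad\text{and}\quad \omega=N\sum_{j=1}^sh_j.
\]
Note that $\xi\in H$ and $\omega-\xi\in H$ for all $\xi\in X$. Let
\[
\db_1=(1,0,0),\quad \db_2=(0,1,0),\quad \db_3=(0,0,1),\quad \db_4=(-1,1,1).
\]
We define a directed graph $\Gamma$ on the vertex set $X^3$. It has an \emph{arc of type $i$} from $v$ to $w$ whenever $w-v=h_j\db_i$ for some $j$, where for $i=4$ we require in addition that $v_2=v_3$. Thus the arcs of type $4$ are of the form
\begin{equation}\label{four}
(\xi+h_j,\eta,\eta)\longrightarrow(\xi,\eta+h_j,\eta+h_j).
\end{equation}
Two vertices are joined by at most one arc. For $i\leq 3$, vertices which differ only in the $i$th coordinate are connected by arcs of type $i$, if directions are ignored. We distinguish the vertices $o=(0,0,0)$ and $\bar o=(\omega,\omega,\omega)$.

Let $B=B_H$ be the poset of rank one whose elements are the vertices and the arcs of $\Gamma$, and in which each arc lies below its two ends. We say that $B$ is \emph{well placed} in a poset $Q$ if $B$ can be identified with an induced subposet of $Q$ in such a way that $Q$ is the disjoint union of
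\begin{enumerate}
\item[(i)] the convex hull $\overline B=\{q\in Q\colon b\leq q\leq b' \text{ for some } b,b'\in B\}$,
\item[(ii)] a poset ideal $I$ for which the induced subposet $I\cup\{o\}$ is connected,
\item[(iii)] a filter $U$ for which the induced subposet $U\cup\{\bar o\}$ is connected.
\end{enumerate}
The sets $I$ and $U$ may be empty, so $B$ is well placed in itself.

\begin{Theorem}\label{universal}
Let $H\neq 0$ be an affine semigroup, and let $Q$ be a poset in which $B_H$ is well placed. Then for every poset $P$ such that $G(P)$ is not a forest there is a monomial $u\in K[P,Q]$ with
\[
K[P,Q]_u\cong K[H][z_1^{\pm1},\ldots,z_\ell^{\pm1}],
\]
where $\ell=|P|(|Q|-1)+1-\dim K[H]$.
\end{Theorem}

For the proof we label the elements of $Q$ by vertices of $\Gamma$. A function $g\colon Q\to\ZZ H$ will be called \emph{increasing} if $g(q')-g(q)\in H$ whenever $q\leq q'$.

\begin{Lemma}\label{label}
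Suppose that $B$ is well placed in $Q$. Then there is a map $t=(t_1,t_2,t_3)\colon Q\to X^3$ such that
\begin{itemize}
\item[{\em (a)}] $t(v)=v$ for each vertex $v$, and $t(\gamma)=v$ for each arc $\gamma$ starting at $v$;
\item[{\em (b)}] each $q\in Q$ is joined to the vertex $t(q)$ by a sequence of elements on which $t$ is constant and in which consecutive elements are comparable;
\item[{\em (c)}] $t_2$, $t_3$ and $t_1+t_3$ are increasing;
\item[{\em (d)}] for each $q\in Q$, either $t_1(q')-t_1(q)\in H$ for all $q'\geq q$, or $t_2(q')=t_3(q')$ for all $q'\geq q$.
\end{itemize}
In particular, $Q$ is connected.
\end{Lemma}

\begin{proof}
Let $\hat B$ be obtained from $B$ by adding a least element $\hat0$ and a greatest element $\hat1$. We define a map $r\colon Q\to\hat B$ which sends $I$ to $\hat 0$ and $U$ to $\hat1$. Let $q\in\overline B$. If there is only one $b\in B$ with $b\leq q$, then $b$ is an arc, and we set $r(q)=b$. Otherwise every $b'\in B$ with $q\leq b'$ is a vertex. There is exactly one such $b'$, because two vertices have at most one common lower bound in $B$, and we set $r(q)=b'$.

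The map $r$ is the identity on $B$, and $r(q)$ is comparable with $q$ for $q\in\overline B$. To see that $r$ is isotone it suffices to consider $q\leq q'$ in $\overline B$. If $r(q')$ is an arc, then $r(q)=r(q')$. If $r(q')$ is a vertex $v$, then $q\leq v$, and so $r(q)$ is $v$ or an arc below $v$.

Define $t$ on $\hat B$ by (a) and by $t(\hat0)=o$, $t(\hat1)=\bar o$. On $Q$ set $t(q)=t(r(q))$. Then (b) follows from (ii) and (iii) for $q\in I\cup U$, and for $q\in\overline B$ one takes the sequence $q$, $r(q)$, $t(q)$.

Since $r$ is isotone, it is enough to check (c) and (d) on $\hat B$. Let $b<b'$ in $\hat B$. Then all three coordinates of $t(b')-t(b)$ belong to $H$, unless $b$ is an arc of type $4$ and $b'$ is its terminal vertex. In that case $t(b')-t(b)=(-h_j,h_j,h_j)$ for some $j$. This proves (c), and it proves (d) for all elements other than the arcs of type $4$. Above such an arc lie only its two ends and $\hat1$. By \eqref{four}, the functions $t_2$ and $t_3$ agree on the arc and on these three elements.
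\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
We use the cycle $C$ of Lemma~\ref{cycle} and the map $t$ of Lemma~\ref{label}. Let $\eb_\varphi\in\ZZ^{P\times Q}$ be the exponent vector of $u_\varphi$, and let $A$ be the semigroup generated by these vectors, so that $K[P,Q]=K[A]$. For $f\in\ZZ^P$ and $q\in Q$, let $f\otimes q\in\ZZ^{P\times Q}$ be the matrix whose $q$th column is $f$ and whose other columns are zero. Define a group homomorphism
\[
\lambda\colon\ZZ^{P\times Q}\to\ZZ H,\qquad \lambda(f\otimes q)=\sum_{i=1}^3\alpha_i(f)\,t_i(q).
\]
Let $Z\subset\ZZ A$ be the group generated by the vectors $\eb_\varphi$ with $\lambda(\eb_\varphi)=0$, and let $u$ be the product of the corresponding monomials $u_\varphi$. We will show that
\begin{equation}\label{goal}
\lambda(A)=H\quad\text{and}\quad \ZZ A\cap\ker\lambda=Z.
\end{equation}
This implies the theorem. Indeed, $K[P,Q]_u=K[A+Z]$, and \eqref{goal} gives $A+Z=\ZZ A\cap\lambda^{-1}(H)$. Since $\ZZ H$ is free, this semigroup is isomorphic to $H\oplus Z$. The rank $\ell$ of $Z$ is obtained from the formula $\dim K[P,Q]=|P|(|Q|-1)+1$, which holds for connected $Q$ by \cite[Theorem 2.1]{BHHQS}.

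\medskip
We first show that $\lambda(A)\subset H$. For $\varphi\in\Hom(P,Q)$ we have
\begin{align}
\lambda(\eb_\varphi)&=\alpha_1(t_1\circ\varphi)+\alpha_2(t_2\circ\varphi)+\alpha_3(t_3\circ\varphi)\label{first}\\
&=\alpha_1((t_1+t_3)\circ\varphi)+\alpha_2((t_2-t_3)\circ\varphi)+\alpha_4(t_3\circ\varphi),\label{second}
\end{align}
where the second line results from applying \eqref{relation} to $t_3\circ\varphi$. If $g$ is increasing, then $\alpha_i(g\circ\varphi)\in H$ for all $i$. So by Lemma~\ref{label}(c), only the first term of \eqref{first} and the second term of \eqref{second} can fail to lie in $H$. Now apply Lemma~\ref{label}(d) to $q=\varphi(a)$, and recall that $c_1$ and $c_2$ both start at $a$. In the first case of (d) the first term of \eqref{first} lies in $H$. In the second case the second term of \eqref{second} is zero. Hence $\lambda(\eb_\varphi)\in H$.

For the rest of the proof we need only maps with at most two values. Let $q\leq q'$ in $Q$, and let $f$ be the characteristic function of a filter of $P$. The map with value $q'$ on this filter and value $q$ elsewhere is isotone. Its exponent vector is
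\begin{equation}\label{twovalues}
\one\otimes q+(f\otimes q'-f\otimes q),
\end{equation}
where $\one$ is the constant function $1$. The vector $\one\otimes q$ of a constant map belongs to $Z$. If $t(q)=t(q')$, then $\lambda$ sends \eqref{twovalues} to $0$. If $q$ is an arc from $v$ to $w=v+h_j\db_i$ and $q'=w$, then $\lambda$ sends \eqref{twovalues} to
\begin{equation}\label{value}
\alpha_i(f)\,h_j.
\end{equation}
For $i=4$ this uses \eqref{relation}. Taking the arc from $o$ to $(h_j,0,0)$ and the filter $\{p\colon p\geq a'\}$, we get $h_j\in\lambda(A)$. Thus $\lambda(A)=H$.

\medskip
It remains to show that the map $\bar\lambda\colon M\to\ZZ H$ induced on $M=\ZZ A/Z$ is injective. The characteristic functions of filters generate $\ZZ^P$, and $Q$ is connected. So \eqref{twovalues} shows that $f\otimes q-f\otimes o\in\ZZ A$ for all $f\in\ZZ^P$ and all $q\in Q$. Let $\langle f,q\rangle$ be the class of this vector in $M$. It is additive in $f$. These classes generate $M$, because $\eb_\varphi-\one\otimes o$ is a sum of such vectors, one for each $p\in P$.

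If $q\leq q'$ and $t(q)=t(q')$, then all vectors \eqref{twovalues} lie in $Z$, and so $\langle f,q\rangle=\langle f,q'\rangle$ for all $f\in\ZZ^P$. By Lemma~\ref{label}(b) it follows that $\langle f,q\rangle=\langle f,t(q)\rangle$. Hence $M$ is generated by the $\langle f,v\rangle$ with $v\in X^3$. In the same way, \eqref{value} and the contractibility of $E_i$ yield
\begin{equation}\label{invariance}
\langle f,v\rangle=\langle f,w\rangle\quad\text{for $f\in L_i$ and each arc $v\to w$ of type $i$.}
\end{equation}

For $f\in L_1\cap L_2\cap L_3$ this gives $\langle f,v\rangle=\langle f,o\rangle=0$ for all $v$. For $c\in E_i$ with $i\leq3$ it shows, in view of (F1), that $\langle f_c,v\rangle$ depends only on the coordinate $v_i$. We write $\langle f_c,v\rangle=\mu_c(v_i)$. Then $\mu_c(0)=0$, and by (F2) the values of the functions $\mu_c\colon X\to M$ generate $M$.

Next let $c\in E_2\cup E_3$. By (F3) we may apply \eqref{invariance} to $f_{c_1}+f_c$ and the arc \eqref{four}. We obtain
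\[
\mu_{c_1}(\xi+h_j)-\mu_{c_1}(\xi)=\mu_c(\eta+h_j)-\mu_c(\eta)
\]
whenever $\xi,\xi+h_j,\eta,\eta+h_j\in X$. The left side does not depend on $c$ and $\eta$, and the right side does not depend on $\xi$. So both are equal to $m_j=\mu_{c_1}(h_j)$. It follows that for all $c\in E_1\cup E_2\cup E_3$,
\[
\mu_c\Bigl(\sum_j n_jh_j\Bigr)=\sum_j n_jm_j\quad\text{if $0\leq n_j\leq N$ for all $j$.}
\]
Therefore $m_1,\ldots,m_s$ generate $M$. Moreover, if $\sum n_jh_j=0$ with $|n_j|\leq N$, then $\sum n_jm_j=0$, as one sees by separating positive and negative coefficients. By the choice of $N$, there is thus a surjective homomorphism $\kappa\colon\ZZ H\to M$ with $\kappa(h_j)=m_j$. Since $\bar\lambda(m_j)=\alpha_1(f_{c_1})h_j=h_j$, the composition $\bar\lambda\circ\kappa$ is the identity. Hence $\bar\lambda$ is injective, and \eqref{goal} is proved.
\end{proof}

\section{Normality and Cohen--Macaulayness of $K[P,Q]$}\label{secnormal}

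We first show that the hypothesis on $Q$ in Theorem~\ref{universal} is a mild one. A poset is \emph{bounded} if it has a least and a greatest element.

\begin{Lemma}\label{bounded}
The poset $B=B_H$ is well placed in every bounded poset $Q$ which contains it as an induced subposet. In particular, it is well placed in every Boolean lattice of rank at least $|B|$.
\end{Lemma}

\begin{proof}
Let $U$ be the set of all $q\in Q$ with $q\not\leq b$ for all $b\in B$. Let $I$ be the set of all $q\notin U$ with $q\not\geq b$ for all $b\in B$. Then $U$ is a filter, $I$ is a poset ideal, and $I\cup U$ is the complement of $\overline B$. Since $B$ has neither a least nor a greatest element, $I$ contains the least and $U$ the greatest element of $Q$. So $I\cup\{o\}$ and $U\cup\{\bar o\}$ are connected. For the last assertion, embed $B$ by means of its principal poset ideals.
\end{proof}

A property is said to hold for \emph{almost all} posets if the proportion of partial orders on $\{1,\ldots,n\}$ having it tends to $1$ as $n\to\infty$. Call a partition $(V_1,V_2,V_3)$ of a poset with $n$ elements a \emph{layering} if $|V_i|\geq n/5$ for all $i$, and each edge of the Hasse diagram points from $V_1$ to $V_2$ or from $V_2$ to $V_3$. By the theorem of Kleitman and Rothschild \cite{KR}, almost all posets have a layering. We combine this with an extension property, as in Compton's zero-one law \cite{Co}.

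\begin{Lemma}\label{random}
The poset $B=B_H$ is well placed in almost all posets.
\end{Lemma}

\begin{proof}
Let $m=|B|+2$. Consider the following property of a poset $Q$ with a layering.
\begin{itemize}
\item[$(*)$] For each $i$, and any disjoint sets $Y,Y'$ of elements of the layers next to $V_i$ with $|Y|+|Y'|\leq m$, at least $m$ elements of $V_i$ are adjacent in $G(Q)$ to all elements of $Y$ and to no element of $Y'$.
\end{itemize}
The posets with a given layering correspond bijectively to the subsets of $(V_1\times V_2)\cup(V_2\times V_3)$. For a random such subset, the number of elements counted in $(*)$ is binomially distributed with mean at least $2^{-m}n/5$. There are only polynomially many choices of $i,Y,Y'$. By Chernoff's bound, $(*)$ fails with probability at most $\varepsilon_n$, where $\varepsilon_n\to0$ does not depend on the partition.

If $(*)$ holds, then $V_1$ and $V_3$ are the sets of minimal and of maximal elements, so $Q$ determines the layering. Let $T_n$ be the number of pairs consisting of a partial order on $\{1,\ldots,n\}$ and a layering of it. Then at least $(1-\varepsilon_n)T_n$ posets have a layering with $(*)$, and at most $\varepsilon_nT_n$ posets have a layering without $(*)$. Hence almost all posets have a layering with $(*)$.

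Let $Q$ be such a poset. Identify the arcs of $\Gamma$ with distinct elements of $V_1$. By $(*)$ we can then identify the vertices of $\Gamma$ with distinct elements of $V_2$ such that $B$ becomes an induced subposet. Since $B\subset V_1\cup V_2$, it is convex. Let $U$ be the set of elements outside $B$ which lie above an element of $B$, and let $I=Q\setminus(B\cup U)$. Then $U$ is a filter and $I$ is a poset ideal.

By $(*)$, any two elements of $V_3$ have a common neighbor in $V_2\setminus B$ which lies above an arc. So $V_3$ is contained in one connected component of $U$. Every other element of $U\cup\{\bar o\}$ lies in $V_2$ and has a neighbor in $V_3$. Thus $U\cup\{\bar o\}$ is connected.

Likewise, $V_1\setminus B\subset I$. Any two elements of $V_1\setminus B$ have a common neighbor in $V_2$ which lies above no arc, and which therefore belongs to $I$. Every other element of $I\cup\{o\}$ lies in $V_2$ and has a neighbor in $V_1\setminus B$. Thus $I\cup\{o\}$ is connected.
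\end{proof}

We can now prove the converse of the normality theorem of \cite{BHHQS}. Recall that a domain $R$ is \emph{seminormal} if it contains each element $g$ of its quotient field with $g^2,g^3\in R$.

\begin{Theorem}\label{classification}
Let $\delta\geq1$ be an integer. There is a poset $B$ of rank one such that the following holds for $Q=B$, for all bounded posets $Q$ containing $B$ as an induced subposet, and for almost all posets $Q$. For every poset $P$ and every field $K$ these conditions are equivalent:
\begin{itemize}
\item[{\em (a)}] $G(P)$ is a forest;
\item[{\em (b)}] $K[P,Q]$ is normal;
\item[{\em (c)}] $K[P,Q]$ is seminormal;
\item[{\em (d)}] $K[P,Q]$ satisfies Serre's condition $(R_1)$;
\item[{\em (e)}] $K[P,Q]$ is Cohen--Macaulay;
\item[{\em (f)}] $K[P,Q]$ satisfies Serre's condition $(S_2)$;
\item[{\em (g)}] $\dim K[P,Q]-\depth K[P,Q]<\delta$.
\end{itemize}
\end{Theorem}

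\begin{proof}
If (a) holds, then $K[P,Q]$ is normal and Cohen--Macaulay by \cite[Corollaries 1.4 and 3.3]{BHHQS}, and the other conditions follow.

Let $H'=\NN\setminus\{1\}$, and let $H''$ be obtained from $\NN^{\delta+1}$ by removing the unit vectors. Both semigroups are generated by their elements of degrees $2$ and $3$. We set $H=H'\oplus H''$ and $B=B_H$. By Lemmas~\ref{bounded} and~\ref{random} it suffices to treat a poset $Q$ in which $B$ is well placed.

Suppose that $G(P)$ is not a forest. By Theorem~\ref{universal}, a Laurent polynomial ring over $K[H']\otimes_KK[H'']$ is a localization of $K[P,Q]$. Hence so are $K'[H']$ and $K''[H'']$, for suitable extension fields $K'$ and $K''$ of $K$.

The ring $K'[H']=K'[z^2,z^3]$ is not seminormal and does not satisfy $(R_1)$. So (b), (c) and (d) fail. The ring $K''[H'']$ is a proper graded subalgebra of finite codimension in a polynomial ring in $\delta+1\geq 2$ variables. At its graded maximal ideal it therefore has dimension $\delta+1$ and depth $1$. So (e) and (f) fail. Finally, by the Auslander--Buchsbaum formula, the difference in (g) is the projective dimension of $K[P,Q]$ over its presenting polynomial ring minus the height of the prime ideal $J_{P,Q}$. It cannot increase under localization, and so (g) fails as well.
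\end{proof}

For normality and seminormality the position of $B$ in $Q$ plays no role. The argument is that used for combinatorial pure subrings in \cite{OHH}.

\begin{Corollary}\label{hereditary}
Let $Q$ be any poset which contains the poset $B$ of Theorem~\ref{classification} as an induced subposet. Then for all $P$ the conditions {\em (a)}, {\em (b)} and {\em (c)} of that theorem are equivalent.
\end{Corollary}

\begin{proof}
We only have to show that (c) implies (a). Setting $x_{p,q}=0$ for $q\notin B$ defines a retraction $\rho$ of $K[P,Q]$ onto its subring $K[P,B]$. Let $g=g_1/g_2$ with $g_1,g_2,g^2,g^3\in K[P,B]$. If $K[P,Q]$ is seminormal, then $g\in K[P,Q]$. Applying $\rho$ to $g_2g=g_1$ gives $g=\rho(g)\in K[P,B]$. Hence $K[P,B]$ is seminormal, and $G(P)$ is a forest by Theorem~\ref{classification}.
\end{proof}

\section{Gr\"obner bases and quadratic relations}

The ideal $J_{P,Q}$ is the kernel of the map from $S=K[y_\varphi\colon\varphi\in\Hom(P,Q)]$ onto $K[P,Q]$ with $y_\varphi\mapsto u_\varphi$. Two monomials $y_{\varphi_1}\cdots y_{\varphi_d}$ and $y_{\psi_1}\cdots y_{\psi_d}$ have the same image if and only if, for each $p\in P$, the $\varphi_j(p)$ and the $\psi_j(p)$ form the same multiset.

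A \emph{poset cycle} of length $2d$ consists of elements $q_1,\ldots,q_d,q_1',\ldots,q_d'$ whose only relations are $q_i<q_i'$ and $q_i<q_{i+1}'$, with indices taken modulo $d$. We call it \emph{long} if $d\geq3$.

\begin{Theorem}\label{forest}
Suppose that $G(P)$ is a forest, and let $Q$ be any poset. Then $J_{P,Q}$ has a squarefree initial ideal. If $Q$ has no long induced poset cycle, then $J_{P,Q}$ has a quadratic Gr\"obner basis. If $Q$ has such a cycle and $P$ is not an antichain, then $J_{P,Q}$ is not generated by quadrics.
\end{Theorem}

\begin{proof}
We begin with the ideal $J_0=J_{[2],Q}$ in $S_0=K[y_{q,q'}\colon q\leq q']$. It is the toric ideal of the bipartite graph on two copies of $Q$ whose edges are the pairs $q\leq q'$. The incidence matrix of a bipartite graph is totally unimodular, so every initial ideal of $J_0$ is squarefree \cite[Chapter 8]{St}. By Ohsugi and Hibi \cite{OH}, the toric ideal of a bipartite graph has a quadratic Gr\"obner basis if every cycle of length at least $6$ has a chord.

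A chordless cycle of length $2d\geq6$ is given by elements $q_i,q_j'$ with $q_i\leq q_j'$ exactly for $j\in\{i,i+1\}$. For $i\neq j$, a relation $q_i\leq q_j$ or $q'_i\leq q'_j$ would produce a chord. A relation $q_j'\leq q_i$ would give $q_{j-1}\leq q_i$ and $q_j\leq q_i$, which is then impossible too. So these elements form a long induced poset cycle. We may thus fix a term order on $S_0$ such that $\ini(J_0)$ is generated in degree $2$ if $Q$ has no long induced poset cycle.

Number the elements of $P$ as $p_1,\ldots,p_n$ such that each has at most one neighbor with a smaller index, called its parent. Fix a total order on the set $Q$, and order the variables $y_\varphi$ lexicographically by the sequences $(\varphi(p_1),\ldots,\varphi(p_n))$. For each edge $c=(p,p')$ define $\rho_c\colon S\to S_0$ by $\rho_c(y_\varphi)=y_{\varphi(p),\varphi(p')}$. We compare monomials of $S$ first by degree, then by their images under the $\rho_c$, taken in a fixed order, and finally reverse lexicographically. This is a term order. Let $w$ be a monomial of $S$.

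Suppose that $\rho_c(w)\in\ini(J_0)$ for some $c=(p,p')$. Then $w$ has a divisor $w_0$ such that $\rho_c(w_0)$ is a minimal generator of $\ini(J_0)$. In particular, $w_0$ is squarefree. A suitable permutation of the second indices turns $\rho_c(w_0)$ into a smaller monomial of $S_0$. Apply the same permutation to the restrictions of the maps occurring in $w_0$ to the component of $p'$ in $G(P)-c$. The new maps are isotone. The image of $w_0$ in $K[P,Q]$ and the monomials $\rho_{c'}(w_0)$ with $c'\neq c$ are unchanged. Hence $w_0\in\ini(J_{P,Q})$.

Now suppose that $w\in\ini(J_{P,Q})$, but $\rho_c(w)\notin\ini(J_0)$ for all $c$. Let $w^*$ be the monomial outside $\ini(J_{P,Q})$ with the same image as $w$. By the previous paragraph $\rho_c(w^*)\notin\ini(J_0)$, and so $\rho_c(w)=\rho_c(w^*)$ for all $c$. Divide $w$ and $w^*$ by their greatest common divisor, and call the results $w_1$ and $w_1^*$. Let $y_\varphi$ and $y_\psi$ be the smallest variables in $w_1$ and $w_1^*$, respectively. Since $w_1^*$ is reverse lexicographically smaller than $w_1$, we have $y_\psi<y_\varphi$.

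Let $p_i$ be the first element at which $\varphi$ and $\psi$ differ. Some variable $y_\chi$ dividing $w_1$ has the property that $\chi$ agrees with $\psi$ at $p_i$, and also at the parent of $p_i$ if there is one. Then $\chi\neq\varphi$, and $\chi$ agrees with $\varphi$ at the parent. Exchange the values of $\varphi$ and $\chi$ on $p_i$ and its descendants. This gives isotone maps $\varphi'$ and $\chi'$ such that $y_{\varphi'}y_{\chi'}$ and $y_\varphi y_\chi$ have the same image in $K[P,Q]$ and under each $\rho_c$. Since $y_{\varphi'}<y_\varphi<y_\chi$, the divisor $y_\varphi y_\chi$ of $w$ lies in $\ini(J_{P,Q})$.

Thus $\ini(J_{P,Q})$ is generated by squarefree monomials, each of degree $2$ or of the degree of a minimal generator of $\ini(J_0)$. This proves the first two assertions.

For the last one we argue as in \cite{HQS}. Let $q_i,q_i'$ form an induced poset cycle of length $2d\geq6$. Let $c=(p,p')$ be an edge, and let $P'$ and $P''$ be the components of $p$ and $p'$ in $G(P)-c$. Let $\varphi_i$ have the value $q_i$ on $P'$, the value $q_i'$ on $P''$, and the value $q_1$ elsewhere. In any factorization of $u_{\varphi_1}\cdots u_{\varphi_d}$, each map sends $P'$ and $P''$ into antichains, and so it is constant on each of them. Hence there are just two factorizations, given by the two perfect matchings of the cycle. They have no common factor, and so their difference is a minimal generator of degree $d$.
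\end{proof}

For every other $P$, the absence of long poset cycles gives no bound at all on the degrees of the relations. For $d\geq3$ let $Q_d$ be the poset with least element $\hat0$, greatest element $\hat1$, and further elements $g,g_1,\ldots,g_{d-1}$ and $k,k_1,\ldots,k_{d-2}$, among which the relations are
\[
g<k,\qquad g_j<k\quad(1\leq j\leq d-1),\qquad g,\,g_i,\,g_{i+1}<k_i\quad(1\leq i\leq d-2).
\]
In a long poset cycle each minimal element is incomparable with some maximal element, and conversely. So a long induced poset cycle of $Q_d$ would have to avoid $\hat0$, $\hat1$, $g$ and $k$. The Hasse diagram of the remaining elements is a path. Hence $Q_d$ has no long induced poset cycle.

\begin{Theorem}\label{highdegree}
If $G(P)$ is not a forest, then $J_{P,Q_d}$ has a minimal generator of degree $d$.
\end{Theorem}

\begin{proof}
Let $C$ be any cycle of $G(P)$, and let $a$ be minimal among its vertices. The two neighbors $b$ and $b'$ of $a$ on $C$ cover $a$. The set $P\setminus\{a,b\}$ is the disjoint union of
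\begin{gather*}
P_1=\{p\colon p<a\},\qquad P_2=\{p\colon p<b,\ p\not\leq a\},\qquad P_3=\{p\colon p\not\geq a,\ p\not\leq b\},\\
P_4=\{p\colon p>a,\ p\not\geq b\},\qquad P_5=\{p\colon p>b\}.
\end{gather*}
We define maps $P\to Q_d$ by the following table. In the first two rows $j\in\{1,d-1\}$, and in the last row $1\leq i\leq d-2$ and $j\in\{i,i+1\}$.
\[
\begin{array}{c|ccccccc}
 & P_1 & a & P_2 & b & P_3 & P_4 & P_5\\ \hline
\sigma_j & \hat0 & \hat0 & \hat0 & g_j & \hat0 & \hat0 & k\\
\tau_j & \hat0 & g_j & \hat0 & g_j & \hat0 & k & k\\
\theta_{j,i} & \hat0 & g_j & g & k_i & \hat1 & \hat1 & \hat1
\end{array}
\]
Since $b$ covers $a$, the elements of $P_2$ are incomparable with $a$, and those of $P_4$ are incomparable with $b$. It follows that all these maps are isotone. The monomials
\[
w=y_{\sigma_1}y_{\tau_{d-1}}\prod_{i=1}^{d-2}y_{\theta_{i,i}}\quad\text{and}\quad
w'=y_{\sigma_{d-1}}y_{\tau_1}\prod_{i=1}^{d-2}y_{\theta_{i+1,i}}
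\]
have the same image. Their sets of pairs $(\varphi(a),\varphi(b))$ are
\begin{align*}
\Pi&=\{(\hat0,g_1),(g_1,k_1),\ldots,(g_{d-2},k_{d-2}),(g_{d-1},g_{d-1})\},\\
\Pi'&=\{(g_1,g_1),(g_2,k_1),\ldots,(g_{d-1},k_{d-2}),(\hat0,g_{d-1})\}.
\end{align*}
We claim that for every monomial $y_{\varphi_1}\cdots y_{\varphi_d}$ with this image, the set of pairs $(\varphi_j(a),\varphi_j(b))$ is $\Pi$ or $\Pi'$.

Call the elements $g,k_1,\ldots,k_{d-2},\hat1$ \emph{high}. For $p\not\leq a$ let $T(p)$ be the set of indices $j$ for which $\varphi_j(p)$ is high. The table shows that $|T(p)|=d-2$. The only way in which a high element of $Q_d$ lies below an element which is not high is $g<k$. The value $g$ occurs only on $P_2$, and $k$ only on $P_4\cup P_5$. No element of $P_5$ covers an element of $P_2$. Therefore, for an edge $(p,p')$ with $p\not\leq a$ and $p'\notin P_4$, we have $T(p)\subset T(p')$, and so $T(p)=T(p')$.

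Walk along $C$ from $b$ to $b'$, avoiding $a$. No vertex of this path lies below $a$. Let $p^*$ be its first vertex in $P_4$, which exists since $b'\in P_4$, and let $p$ be the preceding vertex. Then $T(p)=T(b)$. By the table there is an index $j$ with $\varphi_j(p^*)=\hat0$. If $p<p^*$, then $\varphi_j(p)=\hat0$. If $p>p^*$, then $T(p)=T(p^*)$. In both cases $j\notin T(p)=T(b)$. Since $a<p^*$, the pair $(\varphi_j(a),\varphi_j(b))$ is therefore $(\hat0,g_1)$ or $(\hat0,g_{d-1})$.

In the first case the other maps take the values $g_1,\ldots,g_{d-1}$ at $a$, and the values $k_1,\ldots,k_{d-2},g_{d-1}$ at $b$. Then $g_1$ must be paired with $k_1$, next $g_2$ with $k_2$, and so on, and we obtain $\Pi$. In the second case we obtain $\Pi'$ by symmetry. This proves the claim.

Since $\Pi\cap\Pi'=\emptyset$, two monomials with the image of $w$ which share a variable have the same set of pairs. Consider the linear form on $S$ which adds the coefficients of all monomials having the image of $w$ and the set of pairs $\Pi$. It vanishes on every monomial multiple of a binomial of $J_{P,Q_d}$ of degree less than $d$, but it takes the value $1$ on $w-w'$. Hence $w-w'$ is not in the ideal generated by the relations of smaller degree.
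\end{proof}

We summarize what this means for the two conjectures of \cite{BHHQS}.

\begin{Corollary}\label{summary}
For a poset $P$ the following conditions are equivalent:
\begin{itemize}
\item[{\em (a)}] $G(P)$ is a forest;
\item[{\em (b)}] $K[P,Q]$ is normal for all $Q$;
\item[{\em (c)}] $K[P,Q]$ is Cohen--Macaulay for all $Q$;
\item[{\em (d)}] $J_{P,Q}$ has a squarefree initial ideal for all $Q$;
\item[{\em (e)}] $J_{P,Q}$ has a quadratic Gr\"obner basis for all $Q$ without long induced poset cycles;
\item[{\em (f)}] $J_{P,Q}$ is generated by quadrics for all $Q$ without long induced poset cycles.
\end{itemize}
\end{Corollary}

\begin{proof}
By Theorem~\ref{forest}, (a) implies (d) and (e). Condition (d) implies (b) by \cite[Proposition 13.15]{St}, (b) implies (c) by \cite[Theorem 1]{Ho}, and (c) implies (a) by Theorem~\ref{classification}. Finally, (e) implies (f), and (f) implies (a) by Theorem~\ref{highdegree}.
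\end{proof}

Theorem~\ref{classification} does not decide normality and the Cohen--Macaulay property for every pair $(P,Q)$. Some posets $Q$ have to be left out, as the chains show. For normality, Corollary~\ref{hereditary} says that all exceptional $Q$ avoid one fixed poset. For the Cohen--Macaulay property we have proved this only among bounded posets, which leaves the following

\begin{Question}
Is there a poset $Q_0$ such that $K[P,Q]$ fails to be Cohen--Macaulay whenever $G(P)$ has a cycle and $Q$ contains $Q_0$ as an induced subposet?
\end{Question}

\end{document}
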